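\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Sp}{\mathscr{S}p}
\newcommand{\based}{\mathscr{T}op_*}
\newcommand{\der}{\partial}
\newcommand{\smsh}{\wedge}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\un}[1]{\underline{#1}}
\DeclareMathOperator{\Map}{Map}
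\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Pro-operads and the classification of Taylor towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arone and Ching showed that Taylor towers of spectrum-valued functors on pointed spaces, or on spectra, are classified by modules over a pro-operad. Ching conjectured that every pointed compactly-generated $\infty$-category has such a pro-operad. We disprove this conjecture. It fails for commutative ring spectra, for $E_n$-ring spectra and for spectral Lie algebras: for algebras over a reduced operad with bounded below terms, it holds precisely when the operad is rational in arities two and higher. It also fails for chain complexes: when the stabilization is $\Z$-linear, it holds precisely when the stabilization is rational.

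In the other direction, we prove the conjecture whenever the representable functors have nilpotent derivatives, as they do for $G$-spaces, parametrized spaces and all other diagrams of pointed spaces. The classifying pro-operad is then a completion of the derivatives of the identity.
\end{abstract}

\maketitle

The Goodwillie derivatives of a functor determine the layers of its Taylor tower \cite{G}, but not the way in which those layers are attached. For a functor $F$ from an $\infty$-category $\cat{C}$ to spectra, part of the attaching data is recorded by a right action on $\der_*F$ of the operad $\der_*I_{\cat{C}}$ of derivatives of the identity. This action was constructed for spaces by Arone and Ching \cite{AC11}, and for general $\cat{C}$ by Ching \cite{C} and by Blans and Blom \cite{BB}, who also proved the chain rule. It does not determine the tower, even when $\cat{C}$ is the $\infty$-category of spectra.

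Arone and Ching \cite{AC16} discovered that for pointed spaces and for spectra the missing information is again operadic, provided that one uses a \emph{pro-operad}, meaning an inverse system of operads. For spaces this system consists of the Koszul duals of the little discs operads, and for spectra it consists of the desuspensions $\bS^{-L}$ of the commutative operad. Ching conjectured \cite[3.10]{C} that the same is true for every pointed compactly-generated $\cat{C}$: there should be a pro-operad, with inverse limit $\der_*I_{\cat{C}}$, whose modules classify the Taylor towers of functors $\cat{C} \to \Sp$.

In this paper we show that the conjecture is false. We determine exactly when it holds in two large families of examples, and we prove it in a third. The first family, treated in Section~\ref{sec:alg}, consists of the $\infty$-categories $\Alg_O$ of non-unital algebras over an operad.

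\begin{theorem} \label{thm:A}
Let $O$ be a reduced operad of spectra whose terms are bounded below. There is a pro-operad that classifies Taylor towers on $\Alg_O$ if and only if $O(m)$ is rational for all $m \geq 2$. In particular, there is none for $E_n$-ring spectra, $1 \leq n \leq \infty$, or for spectral Lie algebras.
\end{theorem}

The obstruction comes from the distributive law in the homology of a ring space \cite{CLM}. Roughly speaking, if $Q$ is an additive Dyer--Lashof operation at the prime $2$, that law rewrites a product $a \circ Q(b)$ in terms of classes $Q(a' \circ b)$, where $a'$ is obtained from $a$ by dual Steenrod operations. The first expression has arity three and the second has arity four, and no relation in an operad can change the arity. Our proof turns this observation into an invariant of the $\infty$-category of polynomial functors together with its derivative functor.

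A second obstruction, described in Section~\ref{sec:steenrod}, already occurs for stable $\infty$-categories. If a classifying pro-operad exists, then the endomorphism spectrum of each compact object of the stabilization $\Sp(\cat{C})$ has, after some suspension, unstable cohomology. This has the following consequence.

\begin{theorem} \label{thm:B}
Let $\cat{C}$ be a pointed compactly-generated $\infty$-category such that the mapping spectra of $\Sp(\cat{C})$ are $H\Z$-modules. There is a pro-operad that classifies Taylor towers on $\cat{C}$ if and only if those mapping spectra are rational.
\end{theorem}

Our positive result is proved in Section~\ref{sec:nil}. Call a symmetric multilinear functor \emph{nilpotent} if it lies in the thick subcategory generated by those induced from the trivial group.

\begin{theorem} \label{thm:C}
Let $\cat{C}$ be a pointed compactly-generated $\infty$-category. Suppose that $\Sigma^\infty\Hom_{\cat{C}}(c,-)$ has nilpotent derivatives for each compact $c \in \cat{C}$. Then there is a pro-operad, with inverse limit $\der_*I_{\cat{C}}$, that classifies Taylor towers on $\cat{C}$. The hypothesis holds if $\cat{C} = \Fun(\cat{B},\based)$ for a small $\infty$-category $\cat{B}$, and if $\Sp(\cat{C})$ is rational.
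\end{theorem}

Pointed spaces and spectral Lie algebras have the same derivatives of the identity \cite{BB2}, so the validity of the conjecture is not determined by that operad. We do not obtain a criterion that applies to every $\cat{C}$. For example, $\Sp$ satisfies the conjecture but not the hypothesis of Theorem~\ref{thm:C}.

Two other pieces of work are close to ours. Blom and Ching \cite{BC} have announced a classification of Taylor towers on a general $\infty$-category by pro-operads in a weaker sense, namely monoids in a closed, but not monoidal, structure on pro-symmetric sequences. Our results are consistent with theirs, and show that such a weakening is unavoidable (see Remark~\ref{rem:weak}). Malin \cite{M} studies when towers are classified by modules, or by divided power modules, over a single operad. The hypothesis of Theorem~\ref{thm:C} is a version, without finiteness conditions, of his differential $1$-semiadditivity.

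\subsection*{Technical background}

We work with $\infty$-categories \cite{HTT,HA}, and use the description of coloured stable operads as algebras for a composition product of multilinear functors \cite{BB}. The symbol $\der_*I_{\cat{C}}$ refers to the operad constructed there. We use the following results.
\begin{enumerate}
\item (Chain rule \cite[4.4.7]{BB}.) Taking derivatives is a functor of $(\infty,2)$-categories. It sends $\cat{C}$ to $\der_*I_{\cat{C}}$, a reduced finitary functor to a bimodule, and composition to the relative composition product. For functors of spectra this gives a natural equivalence $\der_*(FG) \simeq \der_*F \circ \der_*G$.
\item (Product rule \cite[Theorem A]{BB2}.) If $\Sp(\cat{C}) \simeq \Sp$, then $\der_*$ is symmetric monoidal from the objectwise smash product to Day convolution.
\item (\cite{AC16}.) The tower of operads $\bS^{-L}$ classifies Taylor towers on $\Sp$. Its term $\bS^{-L}(k)$ is a sphere of dimension $-L(k-1)$.
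\end{enumerate}
The third result is needed only for the `if' part of Theorem~\ref{thm:A}.

\subsection*{Notation}

Throughout, $\cat{C}$ is a pointed compactly-generated $\infty$-category and $\cat{A} = \Sp(\cat{C})$. Functors $\cat{C} \to \Sp$ are reduced and finitary, and are identified with their restrictions to compact objects. The $n$-excisive ones form $\Exc_n(\cat{C})$. We write $\Hom$ for mapping spaces, $\Map$ for mapping spectra, and $\Nat$ for spectra of natural transformations. A pro-object $X = (X_j)$ of a stable $\infty$-category \emph{represents} the functor $\colim_j \Map(X_j,-)$, and is determined by that functor.

We put $\un{k} = \{1,\dots,k\}$, and write $\bar\rho_k$ for the reduced standard representation of $\Sigma_k$. The Day convolution of symmetric sequences is
\[ (A_1 \otimes \dots \otimes A_k)(B) = \bigoplus_{\alpha: B \twoheadrightarrow \un{k}} A_1(\alpha^{-1}1) \smsh \dots \smsh A_k(\alpha^{-1}k). \]

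\section{Pro-operads and the derivative comonad} \label{sec:def}

Let $\cat{V}(k)$ be the $\infty$-category of functors $\cat{A}^k \to \Sp$ that preserve colimits in each variable, and let $\cat{S}(k)$ be the $\infty$-category of symmetric such functors. When $\cat{A} = \Sp$, these are spectra and spectra with $\Sigma_k$-action. The forgetful functor $u: \cat{S}(k) \to \cat{V}(k)$ has a two-sided adjoint $\ind$. A map of pro-objects in $\cat{S}(k)$ is an \emph{underlying equivalence} if $u$ takes it to an equivalence in $\Pro(\cat{V}(k))$. We use the same language for functors with values in $\cat{A}$.

Put $\cat{S}_n = \cat{S}(1) \times \dots \times \cat{S}(n)$. The functor $\der_*: \Exc_n(\cat{C}) \to \cat{S}_n$ is conservative, preserves colimits, and identifies the $k$-homogeneous functors with $\cat{S}(k)$.

\begin{definition}
A \emph{reduced operad} on $\cat{A}$ is a sequence of symmetric multilinear functors $P(k): \cat{A}^k \to \cat{A}$, $k \geq 1$, with the structure of an algebra for the composition product, whose unit $\mathrm{id} \to P(1)$ is an equivalence. We write $\Mod_n(P)$ for the $\infty$-category of right $P$-modules whose underlying sequence lies in $\cat{S}_n$.
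\end{definition}

For a tuple $X = (X_1,\dots,X_k)$ of compact objects of $\cat{A}$, let $P[X]$ be the free module that represents $M \mapsto M(k)(X)$. Its underlying symmetric sequence is the truncation of
\begin{equation} \label{eq:free} \Map(X_1,P(-)) \otimes \dots \otimes \Map(X_k,P(-)). \end{equation}
The modules $P[X]$ are compact generators of $\Mod_n(P)$. The forgetful functor to $\cat{S}_n$ is comonadic, and its comonad $K_P$ is given by
\begin{equation} \label{eq:KP} K_PA(k)(X) \simeq \Map_{\cat{S}_n}(P[X],A). \end{equation}
The following definition of modules is that of Arone and Ching \cite{AC16}.

\begin{definition} \label{def:pro}
A \emph{pro-operad} on $\cat{A}$ is a small cofiltered diagram $\bP = (P_j)$ of reduced operads. Let $K_{\bP} = \colim_j K_{P_j}$, a colimit of comonads which is computed on underlying functors. Let $\Mod_n(\bP)$ be the $\infty$-category of $K_{\bP}$-coalgebras in $\cat{S}_n$.

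We say that $\bP$ \emph{classifies Taylor towers on $\cat{C}$} if, for each $n$, there is an equivalence $\Exc_n(\cat{C}) \simeq \Mod_n(\bP)$ under which $\der_*$ corresponds to the forgetful functor.
\end{definition}

We impose no condition on the inverse limit of $\bP$, and no compatibility with smash products. Our negative results are thus proved for a weak form of the conjecture.

For a compact object $c \in \cat{C}$, put $R_c = \Sigma^\infty\Hom_{\cat{C}}(c,-)$ and $T_L(c) = \Sigma^LR_{\Sigma^Lc}$. The counit $\Sigma\Omega \to \mathrm{id}$ makes these functors into a tower $T(c)$. For a tuple $c = (c_1,\dots,c_k)$, put $T_L(c) = T_L(c_1) \smsh \dots \smsh T_L(c_k)$. Ching shows in \cite[2.11 and 2.17]{C} that $R_{c_1} \smsh \dots \smsh R_{c_k}$ represents the cross-effect at $c$, and that
\begin{equation} \label{eq:T} \der_kF(\Sigma^\infty_{\cat{C}}c) \simeq \colim_L \Nat(T_L(c),F). \end{equation}
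Let $\Phi$ be the right adjoint of $\der_*: \Exc_n(\cat{C}) \to \cat{S}_n$, and let $K_{\cat{C}} = \der_*\Phi$. Then
\begin{equation} \label{eq:KC} K_{\cat{C}}A(k)(\Sigma^\infty_{\cat{C}}c) \simeq \colim_L \Map_{\cat{S}_n}(\der_*T_L(c),A). \end{equation}
The desuspensions of the objects $\Sigma^\infty_{\cat{C}}c$ generate $\cat{A}$, so their values detect equivalences.

The comonadicity in the next lemma is due to Arone and Ching \cite{AC15} for spaces and spectra, and is announced in general in \cite{BB}. We include a proof for our setting.

\begin{lemma} \label{lem:comonadic}
The objects $\Phi A$ generate $\Exc_n(\cat{C})$ as a stable subcategory, and $\der_*$ is comonadic. Hence $\bP$ classifies Taylor towers on $\cat{C}$ if and only if there is an equivalence of comonads $K_{\bP} \simeq K_{\cat{C}}$ on $\cat{S}_n$ for each $n$.
\end{lemma}
\begin{proof}
For a $k$-tuple $c$, the derivatives of $T_L(c)$ vanish below arity $k$, and in arity $k$ they represent evaluation at $\Sigma^\infty_{\cat{C}}c$. Suppose that $A$ is concentrated in arity $r$. By (\ref{eq:KC}), the counit $K_{\cat{C}}A \to A$ is then an equivalence in arities $\geq r$. So if $F$ is $r$-excisive, the fibre of $F \to \Phi(\der_rF)$ is $(r-1)$-excisive. The first claim follows by induction on $r$.

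In the same way, the cofree coalgebras generate the $\infty$-category of $K_{\cat{C}}$-coalgebras. The comparison functor is exact, sends $\Phi A$ to the cofree coalgebra on $A$, and induces equivalences on spectra of maps into $\Phi A$. It is therefore an equivalence.
\end{proof}

\begin{remark} \label{rem:maps}
A colimit-preserving functor $V: \cat{B} \to \Exc_n(\cat{C})$ between presentable stable $\infty$-categories induces a map from the comonad of $\der_*V$ to $K_{\cat{C}}$, naturally in $\cat{B}$. Suppose that $\der_kV(-)(\Sigma^\infty_{\cat{C}}c)$ is represented by a pro-object $U$. By (\ref{eq:T}), the universal element determines a map $T(c) \to VU$. By adjunction, the derivative of that map represents the corresponding component of the map of comonads.
\end{remark}

\section{Algebras over an operad} \label{sec:alg}

In this section $\cat{A} = \Sp$. We prove the following form of Theorem~\ref{thm:A}, which does not require the operad to be bounded below.

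\begin{theorem} \label{thm:alg}
Let $O$ be a reduced operad of spectra and let $\cat{C} = \Alg_O$.
\begin{enumerate}
\item If $H_*(O(m);\F_p) \neq 0$ for some $m \geq 2$ and some prime $p$, then the comonad $K_{\cat{C}}$ on $\cat{S}_{pm}$ is not of the form $K_{\bP}$ for any pro-operad $\bP$.
\item If $O(m)$ is rational for all $m \geq 2$, then the tower of products $\bS^{-L} \times O$ classifies Taylor towers on $\cat{C}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:A} follows, since a bounded below spectrum with no mod $p$ homology for any $p$ is rational.

For part (1), fix $p$ and $m \geq 2$, and put $n = pm$. We first extract from a comonad the operations that we wish to compare.

\begin{construction} \label{cons:op}
Let $K$ be a comonad on $\cat{S}_n$ such that each functor $A \mapsto KA(k)$ is represented by a pro-object $X_k$ of $\cat{S}_n$. Let $\hat{X}_k$ be the inverse limit of $X_k$, and let $\kappa: \hat{X}_k \to X_k$ be the canonical map.

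Let $E$ be a finite spectrum and $\mu: E \to \hat{X}_1(m)$ a map. Evaluation at $\mu$ is a natural map $KA(1) \to \Map(E,A(m))$. Together with the comultiplication it gives
\[ KA(1) \to KKA(1) \to \Map(E,KA(m)). \]
Since $E$ is finite, this composite is represented by a map of pro-objects
\[ \tilde\mu: E \smsh X_m \to X_1. \]
\end{construction}

For a pro-object $X$ of spectra with $C_p$-action, define
\[ h(X) = \colim_j H^*((X_j)_{hC_p};\F_p)[e^{-1}], \]
where $e \in H^{p-1}(BC_p;\F_p)$ is the Euler class of $\bar\rho_p$. The functor $h$ is additive and vanishes on objects of the form $C_{p+} \smsh X$.

Let $B$ be the free $C_p$-set $C_p \times \un{m}$, with orbits $B_i = C_p \times \{i\}$. Let $B'$ be a $C_p$-set with one free orbit and $m-1$ fixed points. The following conditions on $K$ are invariant under equivalences of comonads.
\begin{enumerate}
\item[(a)] Each map $\kappa: \hat{X}_k \to X_k$ is an underlying equivalence.
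\item[(b)] There is a $C_p$-map $r: X_m(B') \to \hat{X}_m(B')$ such that, for every $(E,\mu)$, we have $\tilde\mu \simeq \tilde\mu \circ (1 \smsh \kappa r)$ as $C_p$-maps $E \smsh X_m(B') \to X_1(B')$.
\item[(c)] If $w \in h(X_1(B))$ and $\kappa^*w = 0$, then $\tilde\mu^*w = 0$ for every $(E,\mu)$.
\end{enumerate}
Informally, (b) says that inserting an operation of arity $p$ into one input of $\mu$ produces nothing that is not already in the inverse limit. Condition (c) says the same about inserting such operations into all the inputs. In an operad the insertions can be made one at a time, and this gives the next result.

\begin{proposition} \label{prop:operad}
If $K = K_{\bP}$ for a pro-operad $\bP$, then (a) and (b) imply (c).
\end{proposition}
\begin{proof}
By (\ref{eq:free}) and (\ref{eq:KP}) we have $X_k = \bP^{\otimes k}$. The inverse limit $\hat{P}$ of $\bP$ is an operad, and $\kappa: \hat{P} \to \bP$ is a map of pro-operads. The comultiplication of each $K_{P_j}$ is dual to operad composition, so $\tilde\mu: E \smsh \bP^{\otimes m} \to \bP$ is composition with $\mu$. By (a), the map $\hat{P}^{\otimes m} \to \bP^{\otimes m}$ is an underlying equivalence in arities $\leq n$. It therefore identifies $\hat{X}_m$ with $\hat{P}^{\otimes m}$.

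For $\sigma \in \Sigma_m$, write $\mu^\sigma$ for $\mu$ followed by the action of $\sigma$ on $\hat{P}(m)$. For $S \subseteq \un{m}$, composition with $\mu$ gives a $C_p$-map
\[ b_{\mu,S}: E \smsh \bigwedge_{i \in S} \bP(B_i) \smsh \bigwedge_{i \notin S} \hat{P}(B_i) \to \bP(B). \]
Suppose that $\kappa^*w = 0$. We show by induction on $|S|$ that $b_{\mu,S}^*w = 0$ for all $(E,\mu)$. This holds when $S$ is empty, because $b_{\mu,\varnothing}$ factors through $\kappa$.

Otherwise choose $i \in S$, and take $B' = B_i \sqcup (\un{m} \setminus \{i\})$. Let $q: B' \to \un{m}$ be the map that collapses $B_i$ to $i$. By associativity,
\[ b_{\mu,S} \simeq \gamma \circ (\lambda \smsh 1), \]
where $\lambda: E \smsh \bP(B_i) \to \bP(B')$ is insertion into the $i$th input of $\mu$, and $\gamma$ is insertion into the remaining inputs. The map $\lambda$ is the restriction of $\tilde\mu$ to the summand of $\bP^{\otimes m}(B')$ indexed by $q$. By (b), it factors as
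\[ E \smsh \bP(B_i) \xrightarrow{1 \smsh r} E \smsh \hat{P}^{\otimes m}(B') \xrightarrow{\tilde\mu \circ (1 \smsh \kappa)} \bP(B'). \]

The spectrum $\hat{P}^{\otimes m}(B')$ is a finite sum indexed by the surjections $B' \to \un{m}$. The $C_p$-invariant surjections are the composites of $q$ with permutations. Each of these contributes a summand $\hat{P}(B_i)$, on which the second map is insertion into the $i$th input of some $\mu^\sigma$. The other surjections are permuted freely, so their summands add up to an induced spectrum. Using associativity again, we see that $b_{\mu,S}$ is a sum of maps that factor through the maps $b_{\mu^\sigma,S \setminus \{i\}}$, and of one map that factors through an object of the form $C_{p+} \smsh X$. Each of these annihilates $w$, which completes the induction.

Finally, $\bP^{\otimes m}(B)$ is a sum indexed by the surjections $B \to \un{m}$. The invariant ones are the composites of the projection with permutations, and on their summands $\tilde\mu$ is $b_{\mu^\sigma,\un{m}}$. The remaining summands form an induced object. So $\tilde\mu^*w = 0$.
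\end{proof}

We now calculate the same operations for $\cat{C} = \Alg_O$. Let $\iota: \cat{C} \to \Sp$ be the forgetful functor. For $L \in \Z$, put
\[ Y_L = \Omega^\infty\Sigma^{-L}\iota, \qquad t_L = \Sigma^L\Sigma^\infty\Omega^\infty\Sigma^{-L}, \qquad T_L = t_L\iota = \Sigma^L\Sigma^\infty Y_L. \]
For $L \geq 0$, the tower $T = (T_L)$ is the tower $T(c)$ for the free algebra $c$ on the sphere spectrum. The counits give a map $\epsilon: T \to \iota$.

The free algebra functor preserves colimits and induces an equivalence of stabilizations, so precomposition with it does not change derivatives. Its composite with $\iota$ is the functor $\Sym_O(X) = \bigoplus_k (O(k) \smsh X^{\smsh k})_{h\Sigma_k}$. Thus $\der_*\iota \simeq O$, and the chain rule gives
\begin{equation} \label{eq:dT} \der_*T_L \simeq \der_*t_L \circ O. \end{equation}
Recall that $\der_k(\Sigma^\infty\Omega^\infty) \simeq S^0$. Indeed, the $k$th cross-effect of $\Sigma^\infty\Omega^\infty$ is the smash product of the $\Sigma^\infty\Omega^\infty X_i$, and the smash product of the counits is its multilinearization. It follows that $\der_kt_L \simeq S^{-L\bar\rho_k}$. The maps in this tower are induced by the diagonal $S^1 \to S^k$, so they are given by the Euler class $S^0 \to S^{\bar\rho_k}$.

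\begin{lemma} \label{lem:fixed}
If a subgroup $\Gamma \subseteq \Sigma_l$ fixes an element of $\un{l}$, then $\epsilon: \der_lT \to O(l)$ is an equivalence of pro-objects in spectra with $\Gamma$-action.
\end{lemma}
\begin{proof}
By (\ref{eq:dT}), the fibre of $\epsilon$ is a sum, over the partitions of $\un{l}$ into $k \geq 2$ blocks, of $S^{-L\bar\rho_k}$ smashed with terms of $O$. The stabilizer in $\Gamma$ of such a partition preserves the block that contains the fixed element. It therefore fixes a nonzero vector of $\bar\rho_k$, and the Euler class is null for that stabilizer. So the maps in the tower of fibres are $\Gamma$-equivariantly null.
\end{proof}

\begin{proposition} \label{prop:geometric}
The comonad $K_{\cat{C}}$ for $\cat{C} = \Alg_O$ satisfies (a) and (b). If $H_*(O(m);\F_p) \neq 0$, then it does not satisfy (c).
\end{proposition}
\begin{proof}
By (\ref{eq:KC}) and the product rule, $X_k = (\der_*T)^{\otimes k}$. Lemma~\ref{lem:fixed} for the trivial group shows that $\epsilon^{\otimes k}: X_k \to O^{\otimes k}$ is an underlying equivalence. Hence $\epsilon^{\otimes k}\kappa$ is an equivalence, and (a) holds. We use this equivalence to identify $\hat{X}_k$ with $O^{\otimes k}$, so that $\epsilon^{\otimes k}$ becomes a retraction of $\kappa$.

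By (\ref{eq:T}), a map $\mu: E \to \hat{X}_1(m)$ corresponds to a map of pro-functors
\[ \mu_T: E \smsh T^{\smsh m} \to T. \]
We claim that $\tilde\mu = \der_*\mu_T$. The coaction $\der_1F \to K_{\cat{C}}\der_*F(1)$ sends $f: T \to F$ to $\der_*f$, and evaluating the result at $\mu$ gives the class of $f\mu_T$ in $\der_mF$. The claim is the case $F = \Phi A$.

Write $\mu$ also for the operation $E \smsh \iota^{\smsh m} \to \iota$ determined by $\mu: E \to O(m)$. Then
\begin{equation} \label{eq:mult} \epsilon \circ \mu_T \simeq \mu \circ (1 \smsh \epsilon^{\smsh m}), \end{equation}
because both sides correspond under (\ref{eq:T}) to $\mu: E \to \der_m\iota$. Put $r = \epsilon^{\otimes m}$. It follows from (\ref{eq:mult}) that $\epsilon\tilde\mu \simeq \epsilon\tilde\mu \circ (1 \smsh \kappa r)$. Since $m \geq 2$, the set $B'$ has a fixed point, so $\epsilon: X_1(B') \to O(B')$ is a $C_p$-equivalence by Lemma~\ref{lem:fixed}. This proves (b).

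Now suppose that $H_*(O(m);\F_p) \neq 0$. We can choose a finite pointed complex $Z$, an integer $d \geq 0$, a map $\mu: E = \Sigma^{-d}\Sigma^\infty Z \to O(m)$, and a class $x \in H^*(\Sigma^dO(m);\F_p)$, such that $v = \mu^*x \in \tilde{H}^*(Z;\F_p)$ is nonzero.

We first describe $\mu_T$ at the level of spaces. For $L \geq 0$, let
\[ g_L: Z \smsh Y_L^{\smsh m} \to Y_{mL-d} \]
be adjoint to the composite of the counits with $\mu: \Sigma^\infty Z \smsh (\Sigma^{-L}\iota)^{\smsh m} \to \Sigma^{d-mL}\iota$. Its suspension spectrum is, up to a shift, a map $\mu_L: E \smsh T_L^{\smsh m} \to T_{mL-d}$. This map satisfies the analogue of (\ref{eq:mult}). Moreover, the two maps $E \smsh T_L^{\smsh m} \to T_{-d}$ obtained from $\mu_L$ and from $\mu_0$ agree, since they come from maps of spaces with the same adjoint.

The classes of $\mu_T$ and $\mu_L$ in $[E,\der_mT_{mL-d}]$ have the same image in $[E,O(m)]$. By Lemma~\ref{lem:fixed}, they have the same image in $[E,\der_mT_{-d}]$ when $L$ is large. Therefore \emph{the component of $\mu_T$ with target $T_{-d}$ is given by $\mu_0$.}

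Next we construct a cohomology class. The diagonal of $Y_L$, followed by the counits, is a $C_p$-equivariant natural transformation
\[ \delta_L: \Sigma^\infty Y_L \to (\Sigma^{-L}\iota)^{\smsh p}. \]
Here $C_p$ acts trivially on the source and permutes the factors of the target. Naturality of the diagonal gives an equivariant homotopy
\begin{equation} \label{eq:diag} \delta_{-d} \circ \Sigma^\infty g_0 \simeq \mu^{\smsh p} \circ (\Delta_Z \smsh \delta_0^{\smsh m}), \end{equation}
where $\Delta_Z: Z \to Z^{\smsh p}$ is the diagonal and a shuffle of factors is understood.

Apply $\der_B$, and let $C_p$ act simultaneously on $B$ and on the smash factors. The projection $B \to C_p$ indexes an invariant summand $(\Sigma^dO(m))^{\smsh p}$ of $\der_B((\Sigma^d\iota)^{\smsh p})$, on which $C_p$ acts by cyclic permutation. Pull back the extended power class $x^{\smsh p}$ along the projection to this summand and then along $\der_B\delta_{-d}$. After a shift of degree, the result is a class $w_0 \in h(X_1(B))$.

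To evaluate $\tilde\mu^*w_0$, we restrict it as follows. The unit $\mathrm{id} \to \Sym_O$ induces a map of towers
\[ s: S^{-L\bar\rho_p} \simeq \der_pt_L \to \der_pT_L. \]
We have $\epsilon s \simeq 0$, since this map factors through $\der_p(\mathrm{id}) = 0$. The other projection $B \to \un{m}$ indexes a summand $\bigwedge_i \der_{B_i}T$ of $X_m(B)$, and we restrict to it along $s^{\smsh m}$.

Consider the right-hand side of (\ref{eq:diag}) after this restriction, with $L = 0$. Each $\der_{B_i}t_0 \simeq S^0$ is mapped by $\delta_0$ to $\der_{B_i}(\mathrm{id}^{\smsh p})$, a sum of spheres indexed by the bijections $B_i \to C_p$. By the description of $\der_p(\Sigma^\infty\Omega^\infty)$ above, the component indexed by the projection $B_i \to C_p$ is an equivariant equivalence. After applying $\mu^{\smsh p}$, only the smash product of these components reaches the summand indexed by the projection $B \to C_p$. The resulting $C_p$-map is therefore
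\[ \Sigma^\infty Z \xrightarrow{\Delta_Z} (\Sigma^\infty Z)^{\smsh p} \xrightarrow{\mu^{\smsh p}} (\Sigma^dO(m))^{\smsh p}. \]

So $w_0$ restricts to the total Steenrod power of $v$ in $H^*(BC_p;\F_p) \otimes \tilde{H}^*(Z;\F_p)$. That class is nonzero, because one of its coefficients is a unit multiple of $v$. Under the Thom isomorphisms, the maps in the tower $\Sigma^\infty Z \smsh (S^{-L\bar\rho_p})^{\smsh m}$ act by $e^m$, and multiplication by $e$ is injective. We conclude that
\[ (1 \smsh s^{\smsh m})^*\tilde\mu^*w_0 \neq 0. \]

Finally, put $w = w_0 - \epsilon^*\kappa^*w_0$. Then $\kappa^*w = 0$. By (\ref{eq:mult}) and $\epsilon s \simeq 0$, the correction term is annihilated by $(1 \smsh s^{\smsh m})^*\tilde\mu^*$. So $\tilde\mu^*w \neq 0$, and (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Part (1) follows from Propositions~\ref{prop:operad} and~\ref{prop:geometric}.

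For (2), let $\bP$ be the tower $\bS^{-L} \times O$, and let $\one$ be the terminal reduced operad, so that $K_{\one} = \mathrm{id}$. We show that both $K_{\bP}$ and $K_{\cat{C}}$ are pushouts of the diagram of comonads
\begin{equation} \label{eq:span} K_{\Sp} \leftarrow \mathrm{id} \to K_O. \end{equation}
There is no ambiguity about the left-hand map. For any $\cat{C}$, a map $\mathrm{id} \to K_{\cat{C}}$ amounts to a section of $\der_*: \Exc_n(\cat{C}) \to \cat{S}_n$. Such a section preserves colimits and must send $\cat{S}(k)$ to the $k$-homogeneous functors, so the space of sections is contractible.

The projections from $\bP$, together with the theorem of Arone and Ching, give a cocone on (\ref{eq:span}) with vertex $K_{\bP}$. The functors $F \mapsto F\Sigma^\infty_{\cat{C}}$ from $\Exc_n(\Sp)$, and $M \mapsto P_n(M \circ_O \iota)$ from $\Mod_n(O)$, preserve colimits and underlying symmetric sequences. They give maps of comonads to $K_{\cat{C}}$, and these form a cocone by the contractibility just noted.

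By (\ref{eq:KP}) and Remark~\ref{rem:maps}, the two resulting squares are represented, in arity $k$, by squares of pro-objects
\[ \begin{array}{ccc} \bP^{\otimes k} & \longrightarrow & O^{\otimes k} \\ \downarrow && \downarrow \\ (\bS^{-\bullet})^{\otimes k} & \longrightarrow & \one^{\otimes k} \end{array}
\qquad\qquad
\begin{array}{ccc} (\der_*t \circ O)^{\otimes k} & \longrightarrow & O^{\otimes k} \\ \downarrow && \downarrow \\ (\der_*t)^{\otimes k} & \longrightarrow & \one^{\otimes k} \end{array} \]
whose edges are the evident projections. In each square, the horizontal maps are underlying equivalences and the fibres of the vertical maps are levelwise rational. The total fibre is thus a pro-object $N$ of rational symmetric sequences with $uN \simeq 0$. A rational spectrum with $\Sigma_l$-action is naturally a retract of the one induced from its underlying spectrum, so $N \simeq 0$. Both squares of comonads are therefore pushouts. Hence $K_{\bP} \simeq K_{\cat{C}}$, and Lemma~\ref{lem:comonadic} applies.
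\end{proof}

\begin{example}
For the $E_n$ operads and the spectral Lie operad we can take $m = p = 2$. In these cases no pro-operad classifies even the $4$-excisive functors.
\end{example}

\begin{remark} \label{rem:weak}
The proof of Proposition~\ref{prop:operad} uses only the composition maps of $\bP$ as maps of pro-objects, and their associativity. It applies unchanged to a reduced algebra in pro-symmetric sequences, for the levelwise composition product. So Theorem~\ref{thm:alg}(1) also excludes that more flexible notion of pro-operad.
\end{remark}

\section{An obstruction from Steenrod operations} \label{sec:steenrod}

We return to a general $\cat{C}$. The result of this section is the following necessary condition.

\begin{theorem} \label{thm:steenrod}
Suppose that a pro-operad classifies Taylor towers on $\cat{C}$. Let $R$ be the endomorphism spectrum of a compact object of $\Sp(\cat{C})$, and let $p$ be a prime. Then there is an integer $L$ such that, for all $x \in H^q(R;\F_p)$,
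\[ P^ix = 0 \text{ when } 2i > q+L \quad (p \text{ odd}), \qquad Sq^ix = 0 \text{ when } i > q+L \quad (p = 2). \]
\end{theorem}

The proof uses the Tate diagonal $R \to (R^{\smsh p})^{tC_p}$ of \cite[III.1]{NS}. Its role in the desuspension of spectra, and in the calculus of $\infty$-categories, is known from work of Klein \cite{K} and Heuts \cite{H}.

\begin{proof}
Every compact object of $\cat{A}$ is a retract of a desuspension of some $\Sigma^\infty_{\cat{C}}c$ with $c$ compact. So we may assume that $R = \Map(X,X)$ with $X = \Sigma^\infty_{\cat{C}}c$.

Let $\bP = (P_j)$ be a classifying pro-operad. For compact $Y \in \cat{A}$, let $U_j(Y) \in \Exc_p(\cat{C})$ correspond to the free module $P_j[Y]$. This construction is exact and contravariant in $Y$. Evaluation on the generator of $P_j[Y]$ gives a map
\begin{equation} \label{eq:U} \colim_j \Nat(U_j(Y),F) \to \der_1F(Y), \end{equation}
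natural in $Y$ and $F$. It is an equivalence for $F = \Phi A$ by (\ref{eq:KP}), and hence for all $F \in \Exc_p(\cat{C})$ by Lemma~\ref{lem:comonadic}.

Let $G = \Map(X,\Sigma^\infty_{\cat{C}}(-))$, and define a $p$-excisive functor on compact objects by $F = (G^{\smsh p})^{hC_p}$. The functor $(G^{\smsh p})^{tC_p}$ is linear \cite[III.1.1]{NS}, and $(G^{\smsh p})_{hC_p}$ is $p$-homogeneous. Therefore
\[ \der_1F(Y) \simeq (\Map(X,Y)^{\smsh p})^{tC_p}. \]
The Tate diagonal is a natural transformation $\Map(X,-) \to \der_1F$ of exact functors on the compact objects of $\cat{A}$. By the Yoneda Lemma it is determined by a class in $\pi_0\der_1F(X)$. That class comes from one term of the colimit (\ref{eq:U}). So the whole natural transformation lifts to $\Nat(U_j(-),F)$ for some $j$. In particular, the Tate diagonal of $R$ factors through
\begin{equation} \label{eq:ev} \Nat(U_j(X),F) \to \der_1F(X). \end{equation}

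The generator of $\der_1U_j(X)(X)$ comes from $\Omega^LU_j(X)(\Sigma^Lc)$ for some $L$. Hence (\ref{eq:ev}), and with it the Tate diagonal of $R$, factors through the canonical map
\[ \Omega^LF(\Sigma^Lc) \simeq (S^{L\bar\rho_p} \smsh R^{\smsh p})^{hC_p} \to (R^{\smsh p})^{tC_p}. \]

Now let $x: R \to \Sigma^qH\F_p$. Compose the Tate diagonal with $x^{\smsh p}$, the multiplication of $H\F_p$, and the Thom isomorphism, to obtain
\[ R \to (\Sigma^{pq}H\F_p)^{tC_p} \simeq \prod_{k \in \Z} \Sigma^kH\F_p. \]
Up to units, the classes $P^ix$, or $Sq^ix$, are among the components of this map \cite[IV.1.15]{NS}. We have shown that it factors through an $H\F_p$-module map from $(\Sigma^{pq+(p-1)L}H\F_p)^{hC_p}$, which has no homotopy above degree $pq+(p-1)L$. So its components of higher degree vanish, and this is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the mapping spectra are rational, then Theorem~\ref{thm:C}, proved in the next section, supplies a classifying pro-operad.

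Conversely, suppose that there is one, and let $R$ be as in Theorem~\ref{thm:steenrod}. By the Cartan formula, $R/p$ also satisfies the conclusion of that theorem, for a larger $L$. But $R/p \simeq R \smsh_{H\Z} H\F_p$ is an $H\F_p$-module. If it were nonzero, it would have a suspension of $H\F_p$ as a retract, whose fundamental class is annihilated by no $P^i$ or $Sq^i$. So $R/p \simeq 0$ for every $p$, and $R$ is rational. Since $\cat{A}$ is compactly generated, all of its mapping spectra are rational.
\end{proof}

\begin{example}
The conjecture holds for the derived $\infty$-category of a ring if and only if that ring is a $\mathbb{Q}$-algebra. Theorem~\ref{thm:steenrod} also rules out $MU$-modules, because the Thom class supports $Sq^{2i}$ for every $i$.
\end{example}

\section{Nilpotent derivatives} \label{sec:nil}

In this section we prove Theorem~\ref{thm:C}. Write $I$ for the operad $\der_*I_{\cat{C}}$.

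\begin{definition}
A symmetric multilinear functor is \emph{nilpotent} if it lies in the thick subcategory generated by the image of $\ind$; compare \cite{MNN}. A symmetric sequence, module or operad is \emph{nilpotent} if all its terms are. A functor $\cat{C} \to \Sp$ is \emph{nilpotent} if its derivatives are.
\end{definition}

A Day convolution of induced objects is induced. It follows from (\ref{eq:free}) that if $P$ is a nilpotent operad, then every $P[X]$ is nilpotent, and hence so is every compact object of $\Mod_n(P)$.

The first step is to see that nilpotent functors need no structure beyond the action of $I$. This is true for every $\cat{C}$.

\begin{proposition} \label{prop:nil}
If $F,G \in \Exc_n(\cat{C})$ and $G$ is nilpotent, then
\[ \Nat(F,G) \to \Map_{\Mod_n(I)}(\der_*F,\der_*G) \]
is an equivalence. Moreover, $\der_*$ restricts to an equivalence between the nilpotent objects of $\Exc_n(\cat{C})$ and those of $\Mod_n(I)$.
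\end{proposition}
\begin{proof}
By induction on the Taylor tower of $G$, and a thick subcategory argument, we may assume that $G$ is homogeneous with derivative $\ind A$, where $A \in \cat{V}(k)$. Then $G = H\Sigma^\infty_{\cat{C}}$, where $H(X) = A(X,\dots,X)$.

The chain rule makes $\der_*$ a functor of $(\infty,2)$-categories, so it preserves the adjunction $(\Sigma^\infty_{\cat{C}},\Omega^\infty_{\cat{C}})$. Putting $F' = F\Omega^\infty_{\cat{C}}$, we can therefore identify the map in question with
\[ \Nat(F',H) \to \Map(\der_*F',\der_*H) \simeq \Map_{\cat{V}(k)}(u\der_kF',A). \]
The diagonal $\cat{A} \to \cat{A}^k$ is left adjoint to the direct sum, so $\Nat(F',H)$ is the spectrum of natural transformations $F'(X_1 \oplus \dots \oplus X_k) \to A(X_1,\dots,X_k)$. As $A$ is multilinear, we may replace the source by the $k$th cross-effect of $F'$, and then by its multilinearization $u\der_kF'$. This proves the first claim.

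A nilpotent module has a finite filtration whose quotients are nilpotent and concentrated in a single arity. Each quotient is the derivative of a nilpotent homogeneous functor. The second claim therefore follows from the first.
\end{proof}

We also need the following construction, which is carried out in Appendix~\ref{app}.

\begin{proposition} \label{prop:completion}
For each reduced operad $I$ on $\cat{A}$, there is a pro-operad $\bP = (P_j)$, with every $P_j$ nilpotent, and a map $I \to \bP$ that is an underlying equivalence in each arity. In particular, $I$ is the inverse limit of $\bP$.
\end{proposition}

\begin{theorem} \label{thm:nil}
Suppose that $R_c$ is nilpotent for every compact $c \in \cat{C}$. Then the pro-operad $\bP$ given by Proposition~\ref{prop:completion} for $I = \der_*I_{\cat{C}}$ classifies Taylor towers on $\cat{C}$.
\end{theorem}
\begin{proof}
We first construct a map of comonads. Consider the space of colimit-preserving lifts of the restriction functor $\Mod_n(P_j) \to \Mod_n(I)$ through $\der_*: \Exc_n(\cat{C}) \to \Mod_n(I)$. Such a lift amounts to an exact lift on the compact objects of $\Mod_n(P_j)$. Those objects are nilpotent, so Proposition~\ref{prop:nil} shows that the space of lifts is contractible. Its limit over $j$ is then contractible too. We thus have lifts that are natural in $j$, and by Remark~\ref{rem:maps} we get maps of comonads
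\[ K_{\bP} \xrightarrow{\phi} K_{\cat{C}} \xrightarrow{\psi} K_I \]
whose composite is induced by $I \to \bP$.

Next let $A = \ind A'$ with $A' \in \cat{V}(l)$ and $l \leq n$. By (\ref{eq:KP}),
\[ K_{P_j}A(k)(X) \simeq \Map(uP_j[X](l),A'), \]
and similarly for $K_I$. By (\ref{eq:free}) and Proposition~\ref{prop:completion}, $\psi\phi$ is an equivalence at $A$.

The same formula expresses $K_IA(k)$ as a product indexed by the surjections $\un{l} \to \un{k}$, which $\Sigma_k$ permutes freely. So the cofree module $K_IA$ is nilpotent. By Proposition~\ref{prop:nil}, it has the form $\der_*G$, and
\[ \Nat(F,G) \simeq \Map_{\Mod_n(I)}(\der_*F,K_IA) \simeq \Map_{\cat{S}_n}(\der_*F,A) \]
for all $F \in \Exc_n(\cat{C})$. Thus $G \simeq \Phi A$, and $\psi$ is an equivalence at $A$. It follows that $\phi$ is an equivalence at every induced object, and hence at every nilpotent object.

Finally, let $c$ be a $k$-tuple of compact objects of $\cat{C}$ and put $X = \Sigma^\infty_{\cat{C}}c$. The functors $K_{\bP}(-)(k)(X)$ and $K_{\cat{C}}(-)(k)(X)$ are represented by $(P_j[X])$ and by $(\der_*T_L(c))$. The first consists of nilpotent objects. So does the second, by our hypothesis, since $T_L(c)$ is a retract of a suspension of $R_{\Sigma^L(c_1 \vee \dots \vee c_k)}$. Therefore $\phi$ is represented by a map of pro-objects in the subcategory of nilpotent objects. We have shown that this map induces an equivalence on maps into every object of that subcategory, so it is an equivalence. Hence $\phi$ is an equivalence at every $A \in \cat{S}_n$, and Lemma~\ref{lem:comonadic} applies.
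\end{proof}

The lifts used in this proof are unique, so the equivalences $\Exc_n(\cat{C}) \simeq \Mod_n(\bP)$ are compatible as $n$ varies. It remains to verify the hypothesis in the examples.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first claim is Theorem~\ref{thm:nil}. If $\cat{A}$ is rational, then every $M \in \cat{S}(k)$ takes rational values, and so is a retract of $\ind uM$.

Now let $\cat{C} = \Fun(\cat{B},\based)$. For $b \in \cat{B}$, let $c_b$ represent evaluation at $b$. The functor $R_{c_b}(Y) = \Sigma^\infty Y(b)$ is linear, so each functor
\begin{equation} \label{eq:gen} R_{c_{b_1}} \smsh \dots \smsh R_{c_{b_k}}, \qquad 1 \leq k \leq n, \end{equation}
is homogeneous with induced derivative. These functors represent cross-effects, so they are compact in $\Exc_n(\cat{C})$.

They also generate $\Exc_n(\cat{C})$. Indeed, if $F$ is nonzero and $k$ is maximal with $\der_kF \neq 0$, then the spectrum of maps from (\ref{eq:gen}) to $F$ is the value of $\der_kF$ at the objects $\Sigma^\infty_{\cat{C}}c_{b_i}$. This is nonzero for some choice of the $b_i$, since those objects generate $\cat{A}$. Every compact object of $\Exc_n(\cat{C})$ therefore lies in the thick subcategory generated by the functors (\ref{eq:gen}), and so is nilpotent. This applies to $P_nR_c$ for every compact $c$ and every $n$.
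\end{proof}

\begin{example}
Taking $\cat{B}$ to be a space $W$, we get a classifying pro-operad for retractive spaces over $W$. Taking $\cat{B}$ to be the opposite of the orbit category of a finite group $G$, we get one for pointed $G$-spaces, with respect to ordinary Goodwillie calculus.
\end{example}

\appendix

\section{The nilpotent completion of an operad} \label{app}

\begin{proof}[Proof of Proposition~\ref{prop:completion}]
Choose an infinite cardinal $\aleph$ that bounds the number of equivalence classes of compact objects in $\cat{A}$, and the sizes of all the groups $\pi_*\Map(Y,I(k)(X_1,\dots,X_k))$ with $Y$ and the $X_i$ compact. Call a multilinear functor \emph{small} if its corresponding groups have cardinality at most $\aleph$. The small functors form an essentially small $\infty$-category that is closed under composition, finite limits and countable colimits.

Let $\cat{N}$ be the $\infty$-category of nilpotent reduced operads with small terms. It is closed under finite limits. So the $\infty$-category of maps $I \to P$ with $P \in \cat{N}$ is cofiltered. Let $\bP = (P_j)$ be the diagram of targets of these maps. By construction,
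\begin{equation} \label{eq:univ} \colim_j \Hom(P_j,P') \simeq \Hom(I,P') \qquad \text{for all } P' \in \cat{N}. \end{equation}

Reduced operads are monadic over sequences concentrated in arities $\geq 2$. The monad $\mathbb{T}$ is the usual sum over rooted trees, in which a tree contributes the composite of the multilinear functors at its vertices; see \cite[Appendix B]{BCN} for the construction of free algebras in this generality. Write $\bar{P}$ for the part of $P$ in arities $\geq 2$. For $M$ of arity $k \geq 2$, let $\one \oplus M$ be the trivial operad on $M$. The monadic resolution of $P$ gives
\[ \Hom(P,\one \oplus M) \simeq \Hom(Q_kP,M), \qquad \text{where } Q_kP = |(\mathbb{T}^{\bullet}\bar{P})(k)|. \]
Apply (\ref{eq:univ}) with $P' = \one \oplus \ind A$, for all small $A$. We find that $Q_kI \to (Q_kP_j)$ is an underlying equivalence.

Consider the skeletal filtration of $Q_kP$, which is natural in $P$. Its bottom stage is $P(k)$. The $r$th quotient, for $r \geq 1$, is the $r$-fold suspension of a finite sum indexed by trees with $k$ leaves and at least two vertices, equipped with a strictly nested sequence of $r-1$ decompositions into subtrees. These quotients vanish for $r \geq k-1$, and each summand is a composite of terms $P(l)$ with $l < k$.

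Composition of multilinear functors preserves equivalences of pro-objects. So if $I(l) \to \bP(l)$ is an underlying equivalence for all $l < k$, then $I \to \bP$ induces an underlying equivalence on each of these quotients. It also does so on $Q_k$, and therefore on the bottom stage. By induction, $I(k) \to \bP(k)$ is an underlying equivalence for every $k$. The last claim follows because limits of operads are computed on the underlying functors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC11} G.~Arone and M.~Ching, \emph{Operads and chain rules for the calculus of functors}, Ast\'erisque \textbf{338} (2011).

\bibitem{AC15} G.~Arone and M.~Ching, \emph{A classification of Taylor towers of functors of spaces and spectra}, Adv. Math. \textbf{272} (2015), 471--552.

\bibitem{AC16} G.~Arone and M.~Ching, \emph{Cross-effects and the classification of Taylor towers}, Geom. Topol. \textbf{20} (2016), 1445--1537.

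\bibitem{BB} M.~Blans and T.~Blom, \emph{On the chain rule in Goodwillie calculus}, arXiv:2410.20504.

\bibitem{BB2} M.~Blans and T.~Blom, \emph{The product rule in Goodwillie calculus}, arXiv:2608.25682.

\bibitem{BC} T.~Blom and M.~Ching, \emph{Closed categories, pro-operads and Goodwillie calculus}, abstract and slides of a talk at CT2025, Brno, 2025.

\bibitem{BCN} L.~Brantner, R.~Campos and J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem{C} M.~Ching, \emph{Infinity-operads and Day convolution in Goodwillie calculus}, J. London Math. Soc. \textbf{104} (2021).

\bibitem{CLM} F.~R.~Cohen, T.~J.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem{G} T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{H} G.~Heuts, \emph{Goodwillie approximations to higher categories}, Mem. Amer. Math. Soc. \textbf{272} (2021).

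\bibitem{K} J.~R.~Klein, \emph{Moduli of suspension spectra}, Trans. Amer. Math. Soc. \textbf{357} (2005), 489--507.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{M} C.~Malin, \emph{Unstable $1$-semiadditivity as classifying Goodwillie towers}, arXiv:2506.11245.

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\end{thebibliography}

\end{document}
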